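\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
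\DeclareMathOperator{\Det}{det}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Mixed Discriminants and Jacobian Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed discriminant detects multiple roots in a square system of $n$ Laurent polynomials. Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels showed that its degree is piecewise linear in the Pl\"ucker coordinates of the Cayley matrix, and they computed it for $n=2$. We give a closed formula for the degree of the mixed discriminant cycle, for all $n$, all supports and all characteristics. It is a difference of mixed volumes and involves one new polytope. In characteristic zero we deduce that the degree is convex on every oriented matroid stratum, we find its exact regions of linearity there, and we prove the formula conjectured by those authors for diagonal systems. Piecewise linearity is then extended from double roots to all singularity types.
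\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix finite sets $A_1,\ldots,A_n\subset\ZZ^n$ with convex hulls $Q_1,\ldots,Q_n$, and an algebraically closed field $K$. We study the system
\begin{equation}\label{eq:system}
f_1(x)=\cdots=f_n(x)=0,\qquad\text{where}\quad f_j(x)=\sum_{a\in A_j}c_{j,a}x^a .
\end{equation}
For general coefficients, Bernstein \cite{Bernstein} counted its roots in the torus $T=(K^*)^n$ by the mixed volume $\MV(Q_1,\ldots,Q_n)$. Our purpose is to count, in the same terms, how often two roots collide when one of the $f_j$ moves in a general pencil.

We use the terminology of Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels \cite{CCDDS}. An isolated root in $T$ is a \emph{non-degenerate multiple root} if the $n$ gradients at that root form a \emph{circuit}, that is, a minimal linearly dependent family. The closure of the set of systems with such a root is the \emph{discriminantal variety}. When it has codimension one, its irreducible equation $\Delta$ is the \emph{mixed discriminant}. The \emph{mixed discriminant cycle} is then $\tilde\Delta=\Delta^\kappa$, where $\kappa$ is the degree of the map that sends a pair (non-degenerate multiple root, system) to the system. In characteristic zero, $\kappa$ is the lattice index used in \cite{CCDDS}; see Lemma~\ref{lem:cycle}. If the codimension is not one, the supports are \emph{defective} and $\tilde\Delta=1$. We write $\delta_i$ for the degree of $\tilde\Delta$ in the coefficients of $f_i$.

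The main theorem of \cite{CCDDS} says that, in characteristic zero, $\delta_i$ is a piecewise linear function of the maximal minors of the Cayley matrix, and that it is linear on certain \emph{tropical matroid strata}. For $n=2$ this function is written down in \cite[Theorem~3.3]{CCDDS}. For larger $n$ it can be evaluated as a sum over chains of flats that depends on a generic weight vector \cite{DFS}. It can also be evaluated through Euler obstructions, by inverting a matrix indexed by faces of the Cayley polytope \cite{Est10,Est13,MT,Pokidkin}.

In Section~\ref{sec:2} we prove a closed formula. A \emph{mixed basis} is a choice of points $a_j,b_j\in A_j$, for $j\in[n]=\{1,\ldots,n\}$, such that $\det(a_1-b_1,\ldots,a_n-b_n)\neq0$ in $K$. Let $V_j\subseteq K^n$ be the span of $A_j-A_j$, and put $V_I=\sum_{j\in I}V_j$. A set $I\subseteq[n]$ is \emph{tight} if $\dim V_I=|I|$. Let $B$ be the set of indices that lie in no tight set $I\neq[n]$. For example, $B=[n]$ if all $Q_j$ are full-dimensional and $K$ has characteristic zero. We define the \emph{Jacobian polytope} by
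\begin{equation}\label{eq:P}
P\,=\,\conv\Bigl\{\,\sum_{j\in B}(a_j+b_j)\ :\ (a_j,b_j)_{j\in[n]}\text{ is a mixed basis}\Bigr\}\,\subset\,\RR^n .
\end{equation}
If there is no mixed basis, we set $B=\emptyset$ and $P=\{0\}$. For a polytope $\Pi$ we abbreviate $\MV_i(\Pi)=\MV(Q_1,\ldots,Q_{i-1},\Pi,Q_{i+1},\ldots,Q_n)$.

\begin{thm}\label{thm:formula}
For arbitrary supports $A_1,\ldots,A_n$, and in arbitrary characteristic,
\begin{equation}\label{eq:main}
\delta_i\,=\,\MV_i(P)\,-\sum_{j\in B\setminus\{i\}}\MV_i(Q_j).
\end{equation}
\end{thm}

The same argument gives the whole Newton polytope of $\tilde\Delta$ (Proposition~\ref{prop:newton}). From Section~\ref{sec:3} on, the characteristic is zero. In that section we rewrite \eqref{eq:main} as a sum over facets, which extends the planar formula of \cite{CCDDS} to every dimension. For the diagonal system $f_j=c_{j0}+c_{j1}x_1^{d_j}+\cdots+c_{jn}x_n^{d_j}$ with $1\leq d_1\leq\cdots\leq d_n$, we obtain
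\begin{equation}\label{eq:diagonal}
\delta_i\,=\,\bigl(d_i+d_1+\cdots+d_n-(n+1)d_1\bigr)\prod_{j\neq i}d_j .
\end{equation}
This was verified by computer for $n\leq4$, and conjectured for $n\geq5$, at the end of \cite{CCDDS}.

In Section~\ref{sec:4} we determine the shape of the degree as a function on the mixed Grassmannian $G(2n,\Ical)$, whose points $\xi=(\xi_\sigma)$ are the vectors of maximal minors of real Cayley matrices. Formula \eqref{eq:main} defines $\delta_i$ at all these points. An \emph{oriented matroid stratum} is a subset obtained by prescribing the signs of all $\xi_\sigma$.

\begin{thm}\label{thm:convex}
On each oriented matroid stratum $\Mcal$ of $G(2n,\Ical)$, the degree $\delta_i$ is the maximum of finitely many linear forms in $\xi$ with integer coefficients. All $\delta_i$ are linear on the regions $\Mcal_s$ of Definition~\ref{def:region}, which cover $\Mcal$ and are cut out by inequalities $|\xi_\sigma|\leq|\xi_{\sigma'}|$. Conversely, if $\delta_1+\cdots+\delta_n$ is linear, or merely analytic, on a connected real analytic manifold contained in $\Mcal$, then that manifold lies in one region $\Mcal_s$.
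\end{thm}

In Section~\ref{sec:5} we show that piecewise linearity is not special to double roots or to square systems. We take $k$ complex Laurent polynomials in $n$ variables and any singularity type $\Sigma$, such as a triple root, a root of corank two, or a cusp of a complete intersection. The systems with a singularity of type $\Sigma$ define a cycle $\nabla_{\Sigma,q}$ in each codimension $q$; see Definition~\ref{def:type}.

\begin{thm}\label{thm:types}
For all $k,n,q$ and every singularity type $\Sigma$, the mixed Grassmannian $G(n+k,\Ical)$ has a finite partition into semialgebraic sets, on each of which all multidegrees of $\nabla_{\Sigma,q}$ are given by linear forms in the Pl\"ucker coordinates.
\end{thm}

The piecewise linearity in \cite[Theorems~1.1 and~4.7]{CCDDS} is the case of the simplest singularity, with $q=1$ and with $k=n$ or $k=1$.

\section{Jacobian Polytopes}\label{sec:2}

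In this section we prove Theorem~\ref{thm:formula}. We compute the divisor of the toric Jacobian on a compactification of the variety of all roots of all systems. Dickenstein, Emiris and Karasoulou \cite{DEK} used the toric Jacobian for this purpose when $n=2$. Polytopes spanned by sums of independent elements of a matroid occur in the root counts of Esterov \cite{Est24} and of Kaveh, Khovanskii and Spink \cite{KKS}; see \cite{EMM} for their use in computing $A$-discriminants. For a Cayley matrix, that approach works with $2n$ polytopes in dimension at least $2n-1$. Here a single polytope in $\RR^n$ suffices.

\begin{exmp}
Let $n=2$ and $A_1=A_2=\{0,1\}^2$. Then $P=[1,3]^2$, and \eqref{eq:main} gives $\delta_1=\delta_2=4-2=2$. This is the bidegree of the $2\times2\times2$ hyperdeterminant.

Next let $n=1$ and $A_1=\{0,p,p+1,p+2\}$ with $p$ prime. In characteristic zero, $P=[p,2p+3]$ and $\delta_1=p+3$. In characteristic $p$ the pair $\{0,p\}$ is not a mixed basis, so $P=[p+1,2p+3]$ and $\delta_1=p+2$. \hfill$\Diamond$
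\end{exmp}

Until the proof of Theorem~\ref{thm:formula} we assume that a mixed basis exists. Then $|A_j|\geq2$ for all $j$, and $\dim V_I\geq|I|$ for all $I$. Since $I\mapsto\dim V_I$ is submodular, a union of tight sets is tight. In particular $S=[n]\setminus B$ is tight. For $y=(y_1,\ldots,y_n)$ in $V=V_1\times\cdots\times V_n$, the determinant is block triangular. With suitable bases,
\[
\det(y)\,=\,\Det_S(y)\cdot\Det_B(y),
\]
where $\Det_S$ is the determinant of $(y_j)_{j\in S}$ in $V_S$, and $\Det_B$ is the determinant of $(y_j)_{j\in B}$ in $K^n/V_S$. An empty determinant equals $1$. Hence the pairs indexed by $S$ and the pairs indexed by $B$ in a mixed basis can be chosen independently of each other.

The irreducibility in the next lemma is due to Pokidkin \cite{Pokidkin}, who also identified the role of the condition $B\neq\emptyset$ for mixed discriminants. We include a short proof.

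\begin{lem}\label{lem:circuit}
The circuits $y\in V$ form a dense open subset of $\{\Det_B=0\}$. If $B\neq\emptyset$, then $\Det_B$ is an irreducible polynomial on $V$.
\end{lem}

\begin{proof}
If $y$ is a circuit, then $(y_j)_{j\in I}$ is a basis of $V_I$ for every tight $I\neq[n]$. So $(y_j)_{j\in S}$ spans $V_S$. This gives $\Det_S(y)\neq0$, and hence $\Det_B(y)=0$. Among dependent families, being a circuit is an open condition.

Let $g$ be an irreducible factor of $\Det_B$. Choose a minimal set $I$ such that $(y_j)_{j\in I}$ is dependent everywhere on $\{g=0\}$. A general point of $\{g=0\}$ then lies in the set $W_I$ of all $y\in V$ that satisfy a relation $\sum_{j\in I}\lambda_jy_j=0$ with $\lambda\in(K^*)^I$. For fixed $\lambda$, this relation defines a subspace of codimension $\dim V_I$. Thus $W_I$ is the image of a vector bundle over $(K^*)^I/K^*$. It is irreducible, of codimension at least $\dim V_I-|I|+1\geq1$. It follows that $I$ is tight and that $\overline{W_I}=\{g=0\}$.

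If $I\neq[n]$, then $I\subseteq S$ and $g$ divides $\Det_S$. This is impossible, because $\Det_S$ and $\Det_B$ are non-zero polynomials in disjoint sets of variables. So $I=[n]$. Therefore $g$ is unique up to scaling, and its general zero is a circuit. Being multilinear, $\Det_B$ has no repeated factor.
\end{proof}

For a polytope $\Pi$ we put $h_\Pi(w)=\min_{a\in\Pi}\langle w,a\rangle$, and we write $h_j=h_{Q_j}$. Let $X$ be a smooth projective toric compactification of $T$ whose fan refines the inner normal fans of $P,Q_1,\ldots,Q_n$. Its boundary divisors $X_w$ are indexed by the primitive ray generators $w$, and $x^a$ has order $\langle w,a\rangle$ along $X_w$. The intersection numbers of the divisors
\[
D_\Pi\,=\,-\sum_w h_\Pi(w)\,X_w,\qquad \Pi\in\{P,Q_1,\ldots,Q_n\},
\]
are the mixed volumes of the corresponding polytopes \cite[\S5.4]{Fulton}.

Let $Y=\prod_j\PP(K^{A_j})$, with hyperplane classes $H_1,\ldots,H_n$. We regard $f_j$ as a section of $\mathcal O(D_{Q_j}+H_j)$ on $X\times Y$. Let $Z$ be the common zero scheme of these sections, and let $\pi\colon Z\to Y$ be the projection. The monomials of $f_j$ generate $\mathcal O(D_{Q_j})$, so $Z$ is a bundle over $X$ whose fibers are products of hyperplanes. Thus $Z$ is smooth and irreducible of dimension $\dim Y$. It is the union of the part $Z_T$ over $T$ and the prime divisors $Z_w$ over the $X_w$.

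On $Z_T$, the toric gradient $y_j=(x_k\,\partial f_j/\partial x_k)_{k\in[n]}$ satisfies
\begin{equation}\label{eq:gradient}
y_j\,=\,\sum_{a\in A_j}c_{j,a}x^a\,(a-b_j)\qquad\text{for every } b_j\in A_j.
\end{equation}
Put $J=\Det_B(y_1,\ldots,y_n)$. This is a rational section of $\mathcal O(\sum_{j\in B}H_j)$ on $Z$, regular on $Z_T$. The coordinates $z_{j,a}=c_{j,a}x^a$ identify $Z_T$ with $T\times\prod_j\PP(L_j)$, where $L_j=\{\sum_a z_{j,a}=0\}$, and $z\mapsto y$ is a linear surjection $\prod_jL_j\to V$. By Lemma~\ref{lem:circuit}, the zero scheme of $J$ in $Z_T$ is either empty or reduced and irreducible. Let $R$ be its closure in $Z$.

\begin{lem}\label{lem:cycle}
The direct image $\pi_*R$ is the divisor of $\tilde\Delta$. In the non-defective case in characteristic zero, $\kappa$ is the index in $\ZZ^n$ of the lattice generated by the sets $A_j-A_j$.
\end{lem}

\begin{proof}
Every non-degenerate multiple root gives a point of $R$, by Lemma~\ref{lem:circuit}. If $\pi(R)$ is not a hypersurface, then the supports are defective and $\pi_*R=0$. Otherwise $\pi|_R$ is generically finite. At a general point of $R$ the gradients form a circuit. Near that point $\Det_S\neq0$, so the full Jacobian vanishes only along $R$. A curve of roots of one system through that point would therefore lie in $R$, contradicting generic finiteness. So the root is isolated. Hence $\pi(R)$ is the discriminantal variety and $\kappa$ is the degree of $\pi|_R$.

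A non-degenerate multiple root $x$, together with the relation $\lambda$ among the gradients, is a singular point of $\sum_j\lambda_jf_j(x)=0$. Thus the hypersurface $\{\Delta=0\}$ is dual to the toric variety parametrized by the monomials $\lambda_jx^a$, as in \cite[Theorem~2.1]{CCDDS}. In characteristic zero, a general hyperplane in a dual hypersurface has only one point of tangency \cite[Chapter~1]{GKZ}. The non-degenerate multiple roots of a general system with $\Delta=0$ therefore form one orbit of the group $\{\zeta\in T:\zeta^{a-b}=1\text{ for all }j\text{ and all }a,b\in A_j\}$. Its order is the stated index.
\end{proof}

The Jacobian polytope records the behavior of $J$ at infinity.

\begin{lem}\label{lem:order}
The order of $J$ along $Z_w$ equals $\nu(w):=h_P(w)-\sum_{j\in B}h_j(w)$.
\end{lem}

\begin{proof}
Choose $b_j\in A_j$ with $\langle w,b_j\rangle=h_j(w)$. On the affine chart $U_w\subset X$ of the ray $w$, the monomials $x^{a-b_j}$ with $a\in A_j$ are regular, and the equations of $Z$ read
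\[
c_{j,b_j}=-\sum_{a\neq b_j}c_{j,a}x^{a-b_j}.
\]
So the part of $Z$ over $U_w$ is $U_w\times\prod_j\PP^{|A_j|-2}$, with homogeneous coordinates $c_{j,a}$ for $a\neq b_j$. By \eqref{eq:gradient},
\[
J\,=\sum_{(a_j)_{j\in B}}\Det_B\bigl((a_j-b_j)_{j\in B}\bigr)\,\prod_{j\in B}c_{j,a_j}x^{a_j},
\]
where $a_j$ runs over $A_j\setminus\{b_j\}$. Different terms involve different monomials in the free coordinates $c_{j,a}$, so there is no cancellation. The order of $J$ is the minimum of $\sum_{j\in B}\langle w,a_j\rangle$ over the terms whose determinant is non-zero.

It remains to see that the minimum $h_P(w)$ is attained at a mixed basis whose $j$-th pair contains $b_j$ for every $j$. Let $\{a,a'\}$ be the $j$-th pair of any mixed basis. Since $a-a'=(a-b_j)-(a'-b_j)$, we can replace this pair by one of $\{a,b_j\}$ and $\{a',b_j\}$ and keep the determinant non-zero. The value of $w$ does not increase. We do this for each $j$ in turn.
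\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Suppose first that there is no mixed basis. By \eqref{eq:gradient}, the Jacobian vanishes at every root of every system. The non-degenerate multiple roots then form an open subset of the variety of roots in $T\times Y$. This subset is empty or has dimension $\dim Y$, and it has finite fibers over $Y$. So the discriminantal variety is empty or all of $Y$, and both sides of \eqref{eq:main} are zero.

Otherwise, Lemma~\ref{lem:order} gives $\operatorname{div}(J)=R+\sum_w\nu(w)Z_w$. Hence the class of $R$ in $X\times Y$ is
\begin{equation}\label{eq:class}
[R]\,=\,\Bigl(D_P+\sum_{j\in B}(H_j-D_{Q_j})\Bigr)\prod_{j=1}^n(D_{Q_j}+H_j).
\end{equation}
By Lemma~\ref{lem:cycle}, we obtain $\delta_i$ by taking the coefficient of $H_i$ and evaluating it on $X$. Taking $H_i$ from the product on the right contributes $\MV_i(P)-\sum_{j\in B}\MV_i(Q_j)$. If $i\in B$, we can also take it from the first factor, which contributes $\MV_i(Q_i)$. The sum is \eqref{eq:main}.
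\end{proof}

We now replace $\delta_i$ by an arbitrary weighted degree. Give $c_{j,a}$ a positive integer weight $\omega_{j,a}$. Let $\hat Q_j\subset\RR^{n+1}$ be the convex hull of the points $(a,0)$ and $(a,\omega_{j,a})$ for $a\in A_j$. Let $\hat P$ be the convex hull of the points $\sum_{j\in B}(a_j+b_j,0)$ and $\sum_{j\in B}(a_j+b_j,\,\omega_{j,a_j}+\omega_{j,b_j})$, taken over all mixed bases. As $\tilde\Delta$ is homogeneous, the following numbers determine its Newton polytope.

\begin{prop}\label{prop:newton}
The largest $\omega$-weight of a monomial of $\tilde\Delta$ equals
\[
\MV(\hat P,\hat Q_1,\ldots,\hat Q_n)\,-\sum_{j\in B}\MV(\hat Q_j,\hat Q_1,\ldots,\hat Q_n).
\]
\end{prop}

\begin{proof}
If $B=\emptyset$, we read $\hat P$ as a point and both numbers are zero. Otherwise, substitute $c_{j,a}+c'_{j,a}t^{\omega_{j,a}}$ for $c_{j,a}$. We obtain $n$ Laurent polynomials in $(x,t)$ with independent coefficients and Newton polytopes $\hat Q_j$. Form $\hat R\subset\hat Z\subset\hat X\times\hat Y$ as before, taking gradients with respect to $x$ only. The proofs of Lemma~\ref{lem:order} and of \eqref{eq:class} apply without change, with $\hat P$ in place of $P$. Now $\dim\hat X=n+1$, so the displayed number is the degree of $\hat R\to\hat Y$.

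The map $(t,c,c')\mapsto(t,c+c't^\omega,c')$ is an automorphism. In the defective case this shows that $\hat R$ does not dominate $\hat Y$. Otherwise it shows that $\hat R$ maps with degree $\kappa$ to the irreducible hypersurface $\Delta(c+c't^\omega)=0$. The degree of that hypersurface over $\hat Y$ is its degree in $t$, which is the largest weight of a monomial of $\Delta$.
\end{proof}

\begin{rem}
The direct image of $\operatorname{div}(J)$ is the divisor of the norm of $J$. Let $\Res_w$ be an equation of $\pi_*Z_w$; this is the resultant of the initial forms in direction $w$, with the multiplicity used in \cite{DS}. If a mixed basis exists, then up to a non-zero constant
\[
\prod_{u}J(u)\,=\,\tilde\Delta\cdot\prod_w\Res_w^{\nu(w)},
\]
where $u$ runs over the roots of the generic system \eqref{eq:system}. For two full-dimensional supports in the plane, in characteristic zero, this is equivalent to the main theorem of \cite{DEK}. An extension to $n$ variables was announced there.
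\end{rem}

\section{Gaps at Infinity}\label{sec:3}

From now on the characteristic is zero. In this section we evaluate \eqref{eq:main} without constructing $P$. The arguments are polyhedral, so we allow finite sets $A_j\subset\RR^n$. We then compute $B$ and $P$ over $\RR$, and we take \eqref{eq:main} as the definition of $\delta_i$.

For a unit vector $w$, let $A_j^w$ be the subset of $A_j$ on which $w$ is minimal. Let $\ell_i(w)$ be the $(n-1)$-dimensional mixed volume of the polytopes $\conv(A_j^w)$, $j\neq i$, translated into $w^\perp$. For $n=1$ it equals $1$. We recall two facts from \cite[\S5.1]{Schneider}. First, $\ell_i(w)>0$ if and only if there are linearly independent vectors $v_j\in A_j^w-A_j^w$, $j\neq i$. Second, for every polytope $\Pi$,
\begin{equation}\label{eq:recursion}
\MV_i(\Pi)\,=\,-\sum_w\ell_i(w)\,h_\Pi(w).
\end{equation}
We define the \emph{gap} $u_j(w)$ of $A_j$, and a set of indices $C(w)$, by
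\[
u_j(w)=\min\{\langle w,a\rangle-h_j(w):a\in A_j\setminus A_j^w\},\qquad C(w)=\{j:\ell_j(w)>0\}.
\]
The gap is $\infty$ if $A_j=A_j^w$. We call $w$ \emph{relevant} if $C(w)\cap B\neq\emptyset$. Only finitely many $w$ are relevant. For lattice configurations one may instead take $w$ primitive and normalize volumes by the lattice $w^\perp\cap\ZZ^n$. This does not change the products $\ell_i(w)u_j(w)$, and we do so in examples.

\begin{thm}\label{thm:gaps}
Let $\epsilon_i=1$ if $i\in B$, and $\epsilon_i=0$ otherwise. Then
\begin{equation}\label{eq:gaps}
\delta_i\,=\,\epsilon_i\MV(Q_1,\ldots,Q_n)+\sum_{j\in B}\MV_i(Q_j)\,-\sum_{w\ \mathrm{relevant}}\ell_i(w)\min_{j\in C(w)}u_j(w).
\end{equation}
\end{thm}

For two full-dimensional planar supports this is \cite[Theorem~3.3]{CCDDS}, in the form given to it in \cite{DEK}. When $B=[n]$, the positive terms add up to the degree of Esterov's Euler discriminant \cite{Est13}, so the last sum evaluates the total contribution of its other factors. The theorem follows from one lemma.

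\begin{lem}\label{lem:gap}
Suppose $B\neq\emptyset$ and $C(w)\neq\emptyset$. Then $h_P(w)-2\sum_{j\in B}h_j(w)$ equals $\min_{j\in C(w)}u_j(w)$ if $w$ is relevant, and it is zero otherwise.
\end{lem}

\begin{proof}
Let $V_j^w\subseteq w^\perp$ be the span of $A_j^w-A_j^w$. Call $I\subseteq[n]$ independent if there are linearly independent vectors $v_j\in A_j^w-A_j^w$, $j\in I$. By Rado's theorem \cite[Chapter~11]{Oxley}, this holds if and only if $\dim\sum_{j\in I'}V_j^w\geq|I'|$ for all $I'\subseteq I$, and the independent sets form a matroid. Its bases are the sets $[n]\setminus\{j\}$ with $j\in C:=C(w)$. Hence $C$ is its unique circuit, and
\begin{equation}\label{eq:deficient}
\dim\sum_{j\in C}V_j^w<|C|.
\end{equation}

Assign to a pair $a,b\in A_j$ the cost $\langle w,a+b\rangle-2h_j(w)\geq0$, and put $\mu=\min_{j\in C}u_j(w)$. By \eqref{eq:deficient}, every mixed basis has an index $j\in C$ whose pair is not contained in $A_j^w$. That pair costs at least $\mu$. In particular $\mu$ is finite. Conversely, let $j\in C$ attain $\mu$. Choose pairs in $A_k^w$, $k\neq j$, whose differences span $w^\perp$. Complete them with a point of $A_j^w$ and a point of $A_j$ that attains the gap. This is a mixed basis of total cost $\mu$. So $\mu$ is the least total cost.

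The pairs indexed by $S$ and by $B$ are chosen independently. Hence $\mu=\mu_S+\mu_B$, where $\mu_S$ and $\mu_B$ are the least costs of the two parts. The number in the statement is $\mu_B$. If $C\subseteq S$, the argument above gives $\mu_S\geq\mu$, so $\mu_B=0$. If $C\not\subseteq S$, then $S$ is independent, so $\mu_S=0$ and $\mu_B=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Both sides vanish if $B=\emptyset$. Otherwise, \eqref{eq:recursion} and Lemma~\ref{lem:gap} show that the last sum in \eqref{eq:gaps} equals $2\sum_{j\in B}\MV_i(Q_j)-\MV_i(P)$. Now use \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:diagonal}
Formula \eqref{eq:diagonal} holds for all $n$. If $\gcd(d_1,\ldots,d_n)=1$, it gives the degree of $\Delta$ itself.
\end{cor}

\begin{proof}
Here $A_j=\{0,d_je_1,\ldots,d_je_n\}$ and $B=[n]$. The relevant vectors are the $n+1$ facet normals of the standard simplex. For each of them, $C(w)=[n]$, $u_j(w)=d_j$ and $\ell_i(w)=\prod_{k\neq i}d_k$. Moreover $\MV_i(Q_j)=d_j\prod_{k\neq i}d_k$. Substituting in \eqref{eq:gaps} gives \eqref{eq:diagonal}. The index in Lemma~\ref{lem:cycle} is $\gcd(d_1,\ldots,d_n)^n$.
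\end{proof}

For dense polynomials of degrees $d_j$, all gaps equal $1$, and the same computation returns the formula of Benoist \cite{Benoist} and Nie \cite{Nie}. We next describe the degree for configurations in general position. Put $Q_i^{(2)}=\conv\{a+b:a,b\in A_i,\ a\neq b\}$.

\begin{cor}\label{cor:generic}
If $B=[n]$, then
\begin{equation}\label{eq:generic}
\delta_i\,\leq\,\MV_i\bigl(Q_i^{(2)}\bigr)+\sum_{j\neq i}\MV_i(Q_j).
\end{equation}
Equality holds for all $i$ if and only if $|C(w)|\leq1$ for all $w$. This is the case when every choice of two distinct points from each $A_j$ is a mixed basis.
\end{cor}

\begin{proof}
Let $\ell_i(w)>0$. If $A_i^w$ is a single point, then $C(w)=\{i\}$, and the minimum of $w$ on $Q_i^{(2)}$ is $2h_i(w)+u_i(w)$. Otherwise $\{i\}$ is independent in the matroid above, so $|C(w)|\geq2$, and that minimum is $2h_i(w)$. By \eqref{eq:recursion} and \eqref{eq:gaps}, the difference of the two sides of \eqref{eq:generic} is the sum of $\ell_i(w)\min_{j\in C(w)}u_j(w)$ over all $w$ with $|C(w)|\geq2$. For such a $w$, every $A_j^w$ contains two distinct points, and these pairs do not form a mixed basis.
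\end{proof}

\begin{exmp}\label{ex:trinomials}
Let $p,q,r\geq2$ be integers, and take the supports
\[
A_1=\{e_1,pe_2,pe_3\},\qquad A_2=\{qe_1,e_2,qe_3\},\qquad A_3=\{re_1,re_2,e_3\}
\]
of \cite[Example~4.1]{CCDDS}. We have $B=\{1,2,3\}$, and five directions satisfy $\ell_1(w)>0$:
\[
\begin{array}{c|ccccc}
w & e_1 & e_2 & e_3 & -(1,1,1) & (1,q,r)\\ \hline
\ell_1(w) & qr-1 & q(r-1) & r(q-1) & qr & 1\\
|C(w)| & 3&3&3&3&1\\
\min_{j\in C(w)}u_j(w) & 1&1&1&\min\{p,q,r\}-1 & p\min\{q,r\}-1
\end{array}
\]
By \eqref{eq:recursion}, the numbers $\MV_1(Q_j)$ are $pqr-1$, $q^2r-q$ and $qr^2-r$. Therefore
\[
\delta_1\,=\,qr\bigl(2p+q+r-2-\min\{p,q,r\}\bigr)-p\min\{q,r\}.
\]
The expression printed in the arXiv version of \cite{CCDDS} is instead the upper bound \eqref{eq:generic}, which omits the first four columns. For $p=q=r=2$ that bound is $23$, whereas $\delta_1=12$. As a check, $\Delta$ then divides the non-zero restriction of the discriminant of three dense quadrics, whose degree in $f_1$ is $16$. \hfill$\Diamond$
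\end{exmp}

\section{The Degree is Convex on Oriented Matroid Strata}\label{sec:4}

We now read \eqref{eq:gaps} as a formula in the Pl\"ucker coordinates. Let $\Ical=\{I_1,\ldots,I_n\}$ be a partition of $[m]$, and label the points of $A_j$ by $I_j$. Repeated points are allowed. The \emph{Cayley matrix} has the columns $(e_j,a)\in\RR^{2n}$ for $a\in A_j$, and their convex hull is the \emph{Cayley polytope}. As in \cite[Definition~4.2]{CCDDS}, the \emph{mixed Grassmannian} $G(2n,\Ical)$ consists of the decomposable vectors $\xi\in\wedge^{2n}\RR^m$ whose subspace contains the indicator vectors of all $I_j$. We discard $\xi=0$. Each $\xi$ is the vector of maximal minors $\xi_\sigma$ of a Cayley matrix, which is unique up to translations of the $A_j$ and the action of $\mathrm{SL}_n(\RR)$. So $\delta_i$ is a function of $\xi$.

Fix an oriented matroid stratum $\Mcal$. The ranks of all sets of columns are constant on $\Mcal$, and hence so is $B$. The facets and the triangulations of the Cayley polytope, viewed as subsets of $[m]$ and collections of such subsets, are constant as well \cite[Chapter~4]{DRS}. We fix a placing triangulation $\Tcal$; it is regular at every point of $\Mcal$.

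Say that $\tau\subset[m]$ has \emph{type} $i$ if it has one element in $I_i$ and two in every other block. If $C(w)\neq\emptyset$, then the labels of $A_1^w,\ldots,A_n^w$ form a facet $F$. Conversely, a facet that meets every block arises in this way from a unique unit vector $w=w_F$. We have $i\in C(w_F)$ if and only if $F$ contains an independent set of type $i$. Thus the set $C(F):=C(w_F)$, and the set of facets with $w_F$ relevant, depend only on $\Mcal$. We call these facets relevant.

\begin{definition}\label{def:region}
A \emph{selection} $s$ assigns to each relevant facet $F$ an index $s(F)\in C(F)$ with $I_{s(F)}\not\subseteq F$. Its \emph{region} is
\[
\Mcal_s\,=\,\{\xi\in\Mcal\,:\,u_{s(F)}(w_F)\leq u_j(w_F)\ \text{ for all relevant } F\text{ and all } j\in C(F)\}.
\]
\end{definition}

The next lemma writes each ingredient of \eqref{eq:gaps} in Pl\"ucker coordinates. Note that $|\xi_\sigma|$ is linear on $\Mcal$.

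\begin{lem}\label{lem:linear}
The following hold on $\Mcal$.
\begin{enumerate}
\item If $k_1+\cdots+k_n=n$, the mixed volume in which $Q_j$ occurs $k_j$ times equals $\sum_\sigma|\xi_\sigma|$, summed over all $\sigma\in\Tcal$ with $|\sigma\cap I_j|=k_j+1$ for every $j$.
\item Let $F$ be relevant, and let $j\in C(F)$ with $I_j\not\subseteq F$. There is a label $a(F,j)\in I_j$ that attains the gap $u_j(w_F)$ at every point of $\Mcal$.
\item For such $F$ and $j$, and for every $i$, we have $\ell_i(w_F)\,u_j(w_F)=\sum_\tau|\xi_{\tau\cup a(F,j)}|$, summed over all simplices $\tau\subseteq F$ of $\Tcal$ that have type $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Cayley trick \cite[\S9.2]{DRS}, $\Tcal$ induces a fine mixed subdivision of $\sum_j\lambda_jQ_j$ for all $\lambda_j>0$. The cell of a simplex $\sigma$ as in (1) has Euclidean volume $|\xi_\sigma|\prod_j\lambda_j^{k_j}/k_j!$. Comparing coefficients in the volume polynomial gives (1).

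For (2), take an independent set of type $j$ in $F$, and delete its element in $I_j$ to obtain a set $\rho$. For $a,a'\in A_j$, the minor with columns $(\rho,a,a')$ equals $\gamma\,\langle w_F,a'-a\rangle$, where $\gamma\neq0$ does not depend on $a$ and $a'$. Taking $a\in F$ and $a'\notin F$ shows that the sign of $\gamma$ is constant on $\Mcal$. Hence $w_F$ orders the points of $A_j$ in the same way throughout $\Mcal$.

For (3), apply the argument for (1) to the restriction of $\Tcal$ to $F$. The cells of the simplices $\tau$ of type $i$ are parallelotopes parallel to $w_F^\perp$, and their volumes add up to $\ell_i(w_F)$. The number $|\xi_{\tau\cup a(F,j)}|$ is the volume of such a parallelotope times the height $u_j(w_F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For a selection $s$, put
\[
L_{i,s}\,=\,\epsilon_i\MV(Q_1,\ldots,Q_n)+\sum_{j\in B}\MV_i(Q_j)\,-\sum_{F\ \mathrm{relevant}}\ell_i(w_F)\,u_{s(F)}(w_F).
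\]
By Lemma~\ref{lem:linear}, this is the restriction to $\Mcal$ of a linear form with integer coefficients. By Theorem~\ref{thm:gaps},
\begin{equation}\label{eq:excess}
\delta_i-L_{i,s}\,=\sum_{F\ \mathrm{relevant}}\ell_i(w_F)\Bigl(u_{s(F)}(w_F)-\min_{j\in C(F)}u_j(w_F)\Bigr).
\end{equation}
Every summand is non-negative, and all of them vanish on $\Mcal_s$. The minima are finite, so the regions cover $\Mcal$. Hence $\delta_i=\max_sL_{i,s}$, and $\delta_i=L_{i,s}$ on $\Mcal_s$. If $\tau\subseteq F$ is any independent set of size $2n-1$, then $|\xi_{\tau\cup a}|$ is proportional to the height of the column $a$ above $F$. So $\Mcal_s$ is cut out by the inequalities $|\xi_{\tau\cup a(F,s(F))}|\leq|\xi_{\tau\cup a(F,j)}|$.

For the converse, write $\delta=\sum_i\delta_i$ and $L_s=\sum_iL_{i,s}$. Since $\sum_i\ell_i(w_F)>0$ for each relevant $F$, summing \eqref{eq:excess} over $i$ shows that
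\begin{equation}\label{eq:exact}
\Mcal_s\,=\,\{\xi\in\Mcal:\delta(\xi)=L_s(\xi)\}.
\end{equation}
Let $N\subseteq\Mcal$ be a connected real analytic manifold on which $\delta$ is analytic. The finitely many closed sets $N\cap\Mcal_s$ cover $N$, so one of them has an interior point. For that $s$, the analytic function $\delta-L_s$ vanishes on a non-empty open subset of $N$, hence on all of $N$. By \eqref{eq:exact}, we have $N\subseteq\Mcal_s$.
\end{proof}

\begin{exmp}
The regions can be much larger than the tropical matroid strata. For $n\geq2$, the diagonal systems form one oriented matroid stratum, parametrized by $d\in\RR_{>0}^n$. It has $n$ maximal regions, according to which $d_j$ is smallest.

The tropical matroid strata separate all $n!$ orderings of the $d_j$. Indeed, the kernel of the Cayley matrix consists of the arrays $(v_{jk}/d_j)$, where $v$ is an $n\times(n+1)$ matrix with zero row and column sums. Its supports are the unions of cycles in the graph $K_{n,n+1}$. Start with a cycle through all vertices but one, add the edges that join the missing vertex to $j$ and $j'$, and then add the other edges one at a time. The complements form a maximal chain of flats of the dual matroid. Take a basis of the kernel adapted to this chain, and an index on the first cycle. The determinant in \cite[Definition~4.3]{CCDDS} then becomes triangular, and it equals $\pm(d_j-d_{j'})$ times a Laurent monomial in $d$. \hfill$\Diamond$
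\end{exmp}

\begin{rem}
The degree is not a maximum of finitely many linear forms on the whole mixed Grassmannian, because it is not continuous. Near the configuration of Example~\ref{ex:trinomials}, the right-hand side of \eqref{eq:generic} is continuous and agrees with $\delta_i$ on a dense set. At that configuration the inequality is strict.
\end{rem}

\section{Higher Singularities}\label{sec:5}

In this section $K=\CC$, and we have $k$ supports $A_1,\ldots,A_k\subset\ZZ^n$. The partition $\Ical$ has $k$ blocks. The Cayley matrix has $n+k$ rows, which we assume to be independent, and its maximal minors form a point $\xi\in G(n+k,\Ical)$. We put $Y=\prod_{j=1}^k\PP(\CC^{I_j})$.

\begin{definition}\label{def:type}
A \emph{singularity type} is a constructible set $\Sigma$ of $r$-jets of maps $(\CC^n,0)\to(\CC^k,0)$, for some $r$, that is invariant under changes of coordinates in $\CC^n$ and under multiplication of each component by a unit. Let $Z_\Sigma\subseteq T\times Y$ be the closure of the set of pairs $(x,c)$ such that the jet of $(f_1,\ldots,f_k)$ at $x$ lies in $\Sigma$. The cycle $\nabla_{\Sigma,q}$ is the direct image in $Y$ of the sum of the components of $Z_\Sigma$ of dimension $\dim Y-q$.
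\end{definition}

Thus a component contributes the closure of its image, counted with the degree of the projection, and it contributes zero if the dimension drops. The \emph{multidegrees} of $\nabla_{\Sigma,q}$ are its intersection numbers with the $q$-dimensional products of linear subspaces in $Y$.

We shall see that $Z_\Sigma$ is a product of $T$ with a subvariety of $Y$. The proof of Theorem~\ref{thm:types} first holds that subvariety fixed and then lets it vary. The first step extends the method of \cite{DFS,CCDDS}, where the subvariety is a linear space. For an irreducible $W\subseteq Y$, let $O$ be the torus orbit of $Y$ that contains a dense subset of $W$. The \emph{tropical data} of $W$ are $O$ and the weighted fan $\trop(W\cap O)$.

\begin{lem}\label{lem:fixed}
Let $W\subseteq Y$ be irreducible of codimension $n+q$. The multidegrees of the direct image of $T\times W$ under $(x,z)\mapsto(z_{j,a}x^{-a})$ are linear in $\xi$ on the cells of a finite hyperplane arrangement. The arrangement and the linear forms depend only on the tropical data of $W$.
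\end{lem}

\begin{proof}
Write $O=(\CC^*)^E/(\CC^*)^k$ with $E\subseteq[m]$. The image lies in $\overline O$. Let $\Lambda$ be a general product of linear subspaces of prescribed dimensions with sum $q$. By Kleiman's transversality theorem, $\Lambda$ meets the support of the direct image transversally and only inside $O$. If $\Lambda\cap O$ is empty, the multidegree is zero. Otherwise $\Lambda\cap O$ has dimension $\dim O-\dim W-n$, and its tropicalization is a fixed product of uniform Bergman fans, with weights $1$.

We use two standard results. The intersection number of a cycle in a torus with a general translate of another is the degree of the stable intersection of their tropicalizations \cite[\S3.6]{MS}. Tropicalization, with its weights, commutes with direct images under homomorphisms of tori \cite{ST}. A general translate of $\Lambda$ is again general, so the multidegree equals
\begin{equation}\label{eq:displacement}
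\sum_{(\sigma,\tau)}\mult(\sigma)\,\bigl|\,\xi_E\wedge[\sigma]\wedge[\tau]\,\bigr| .
\end{equation}
Here $\sigma$ and $\tau$ are maximal cones in fixed simplicial fan structures on $\trop(W\cap O)$ and $\trop(\Lambda\cap O)$. The symbol $[\sigma]$ is the exterior product of a lattice basis for the span of $\sigma$, lifted to $\ZZ^E$. The vector $\xi_E$ is the exterior product of the rows of the submatrix $A_E$ of the Cayley matrix, so its coordinates are among those of $\xi$. The sum runs over the pairs with
\[
\omega\,\in\,\operatorname{rowspan}(A_E)+\sigma-\tau,
\]
where $\omega\in\RR^E$ is a generic displacement.

We choose $\omega$ with coordinates linearly independent over $\QQ$. It lies in no proper rational subspace, so it is generic for all integer configurations at once. By Cramer's rule, whether a pair $(\sigma,\tau)$ occurs is decided by the signs of finitely many linear forms in $\xi$. These are the exterior product of $\xi_E$ with the ray generators of $\sigma$ and $-\tau$, and the products in which one generator is replaced by $\omega$. Once all these signs are fixed, \eqref{eq:displacement} is a linear form in $\xi$.
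\end{proof}

\begin{lem}\label{lem:family}
Let $\mathcal W\subseteq\mathcal B\times Y$ be a constructible set, where $\mathcal B$ is a variety. There is a finite partition of $\mathcal B$ into constructible sets, on each of which the multiset of tropical data of the irreducible components of $\overline{\mathcal W_b}$ is independent of $b$.
\end{lem}

\begin{proof}
By Noetherian induction, it suffices to take $\mathcal B$ irreducible and to prove constancy on a dense open subset. We may also replace $\mathcal B$ by an irreducible variety that dominates it. After spreading out the components of the geometric generic fiber \cite[\S9]{EGA}, we are reduced to one family of irreducible varieties $W_b$. We may assume that the orbit $O\cong(\CC^*)^N$ and the dimension $d$ are constant, and that $W_b\cap O\subset\CC^N$ has degree at most $D$.

Any $d+1$ coordinates satisfy a non-zero polynomial relation of degree at most $D$ on $W_b\cap O$. Hence any $d+1$ coordinates of a point of $\trop(W_b\cap O)$ satisfy a non-trivial linear relation with integer coefficients in $[-D,D]$. Let $\mathcal F$ be the fan cut out in $\RR^N$ by all hyperplanes with such coefficients. On the span of a cone of dimension greater than $d$, some $d+1$ coordinates are independent. So $\trop(W_b\cap O)$ lies in the $d$-skeleton of $\mathcal F$. By balancing, it is a union of $d$-dimensional cones of $\mathcal F$, with a constant weight on each.

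Fix an integer point $v$ in the relative interior of one such cone. The weight at $v$ is the sum of the multiplicities of the components of the initial degeneration $\operatorname{in}_v(W_b\cap O)$, and it is zero if that scheme is empty \cite{ST}. A Gr\"obner basis over the function field of $\mathcal B$ specializes to a Gr\"obner basis on a dense open set. There the initial degenerations form a family, and the sum of multiplicities is constant on a smaller dense open set \cite[\S9.8]{EGA}. Since $\mathcal F$ has finitely many cones, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Put $z_{j,a}=c_{j,a}x^a$. In logarithmic coordinates $t$ centered at $x$, the germ of $f_j$ is
\[
f_j(x\exp t)\,=\,\sum_{a\in A_j}z_{j,a}\exp\langle a,t\rangle .
\]
Its $r$-jet is polynomial in $z$ and in the exponents, and it does not otherwise involve $x$. Let $\mathcal W_A\subseteq Y$ be the set of $z$ for which the jet of this $k$-tuple lies in $\Sigma$. These sets form a constructible family over the space of complex Cayley matrices $A$. For integer $A$ we have $Z_\Sigma\cong T\times\overline{\mathcal W_A}$, and the projection to $Y$ is the map in Lemma~\ref{lem:fixed}.

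Translating $A_j$ multiplies the $j$-th germ by a unit, and the action of $\mathrm{GL}_n(\CC)$ is a linear change of $t$. So $\mathcal W_A$ depends only on the row span of $A$, and we obtain a constructible family over the complex mixed Grassmannian. We apply Lemma~\ref{lem:family} to it and pass to real points. This gives finitely many semialgebraic sets. On each of them, a multidegree of $\nabla_{\Sigma,q}$ is a fixed finite sum of functions from Lemma~\ref{lem:fixed}. Subdividing by their hyperplane arrangements completes the proof.
\end{proof}

Two questions are not settled here. In positive characteristic, Theorem~\ref{thm:formula} gives the degree of the cycle $\Delta^\kappa$, but we have no formula for $\kappa$. For a general singularity type, Theorem~\ref{thm:types} gives no combinatorial description of the regions of linearity comparable to Definition~\ref{def:region}.

\begin{thebibliography}{99}

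\bibitem{Benoist} O.~Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), 1189--1214.

\bibitem{Bernstein} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{CCDDS} E.~Cattani, M.~A.~Cueto, A.~Dickenstein, S.~Di Rocco and B.~Sturmfels, \emph{Mixed discriminants}, Math. Z. \textbf{274} (2013), 761--778. Numbering as in arXiv:1112.1012.

\bibitem{DS} C.~D'Andrea and M.~Sombra, \emph{A Poisson formula for the sparse resultant}, Proc. London Math. Soc. \textbf{110} (2015), 932--964.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{DEK} A.~Dickenstein, I.~Z.~Emiris and A.~Karasoulou, \emph{Plane mixed discriminants and toric Jacobians}, arXiv:1304.5809.

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

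\bibitem{Est10} A.~Esterov, \emph{Newton polyhedra of discriminants of projections}, Discrete Comput. Geom. \textbf{44} (2010), 96--148.

\bibitem{Est13} A.~Esterov, \emph{The discriminant of a system of equations}, Adv. Math. \textbf{245} (2013), 534--572.

\bibitem{Est24} A.~Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem{EMM} A.~Esterov, R.~Mohr and Y.~Mukhina, \emph{Engineered complete intersections: algorithmic aspects}, arXiv:2607.23622.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

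\bibitem{KKS} K.~Kaveh, A.~Khovanskii and H.~Spink, \emph{Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, American Mathematical Society, 2015.

\bibitem{MT} Y.~Matsui and K.~Takeuchi, \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math. \textbf{226} (2011), 2040--2064.

\bibitem{Nie} J.~Nie, \emph{Discriminants and nonnegative polynomials}, J. Symbolic Comput. \textbf{47} (2012), 167--191.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Pokidkin} V.~Pokidkin, \emph{Components of discriminants for systems of equations and irreducibility of determinants}, arXiv:2501.15832.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

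\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\end{thebibliography}

\end{document}
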